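\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\bK}{\mathbb K}
\newcommand{\bW}{\mathbb W}
\newcommand{\sP}{\mathscr P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bw}{\mathbf w}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Dcom}{\Delta_{\rm com}}
\DeclareMathOperator{\tr}{tr}

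\title[A direct proof for degenerate master equations]{A Direct Proof of Global
Well-Posedness for Displacement Monotone Degenerate Master Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bansil, M\'esz\'aros and Mou on
global classical solutions to displacement monotone mean field games master equations
without idiosyncratic noise. The equilibrium is found on the whole time interval as the zero
of a strongly monotone map, and its derivative in the measure variable is found by inverting
one linear operator. We use no local well-posedness theory, no continuation in time and no
approximation of the data. Examples show that the original statement needs three
adjustments. We prove it in the adjusted form, under slightly weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}

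The master equation of a mean field game, due to P.-L. Lions, describes the value of an agent
as a function of time, of her state and of the distribution of the population. Its classical
solutions give rates of convergence for games with many players \cite{CDLL}. On long time
horizons one needs a structural condition to construct them. The first to be used was the
Lasry--Lions monotonicity \cite{CDLL,CD}. A second one, displacement monotonicity, appeared in
\cite{Ahu,ARY}. It led to global classical solutions for deterministic potential games in
\cite{GM}, and for non-separable Hamiltonians with non-degenerate idiosyncratic noise in
\cite{GMMZ}. Bansil, M\'esz\'aros and Mou \cite{BMM} then treated non-separable Hamiltonians
with no idiosyncratic noise at all. Their theorem is the subject of this paper.

The proof in \cite{BMM} starts from the short time theory of \cite{CD}. It propagates the
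monotonicity along solutions and derives semi-concavity and $W_2$-Lipschitz estimates. It
upgrades the latter to $W_1$ by means of three linearized forward-backward systems, treating
discrete, absolutely continuous and general measures in turn. Finally it glues local solutions
together. Continuation from a priori estimates is also the scheme of \cite{GMMZ,LLMS}, and a
general local theory is developed in \cite{MZZ}. A different route, through $N$-player Nash
systems, is taken in \cite{JM} when the idiosyncratic noise is non-degenerate. Lipschitz and
weak solutions are studied in \cite{BM,LLMW}.

Given $T>0$ and $\beta\in\R$, we consider
\begin{equation}\label{eq:master}
\left\{
\begin{array}{rcll}
-\pa_tV+H(x,\mu,\pa_xV)-\cN V-\frac{\beta^2}{2}\Dcom V&=&0,&\text{in }(0,T)\times\R^d\times\sP_2(\R^d),\\[2pt]
V(T,x,\mu)&=&G(x,\mu),&\text{in }\R^d\times\sP_2(\R^d),
\end{array}
\right.
\end{equation}
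where
\begin{align*}
\cN V(t,x,\mu)&:=-\int\pa_\mu V(t,x,\mu,y)\cdot\pa_pH\big(y,\mu,\pa_xV(t,y,\mu)\big)\dd\mu(y),\\
\Dcom V(t,x,\mu)&:=\Delta_z\big|_{z=0}\,V\big(t,x+z,({\rm id}+z)_\sharp\mu\big).
\end{align*}
When $V$ has all second derivatives and one may differentiate under the integral sign, the
chain rule gives the expression used in \cite{BMM}:
\begin{equation}\label{eq:four}
\Dcom V=\tr\Big(\pa_{xx}V+\int(2\pa_{x\mu}V+\pa_{y\mu}V)\dd\mu(y)
+\iint\pa_{\mu\mu}V\dd\mu(y)\dd\mu(\bar y)\Big).
\end{equation}

\begin{defin}\label{def:sol}
A continuous function $V$ on $(0,T]\times\R^d\times\sP_2(\R^d)$ is a \emph{classical solution}
if it satisfies \eqref{eq:master} pointwise and has the following regularity for $t<T$. It is
of class $\cC^1$, and $\pa_{xx}V$, $\pa_{x\mu}V$ exist and are continuous. If $\beta\ne0$, the
map $z\mapsto V(t,x+z,({\rm id}+z)_\sharp\mu)$ is twice differentiable, and its Hessian at
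$z=0$ is continuous in $(t,x,\mu)$. Continuity in $\mu$ refers to $W_2$.
\end{defin}

\medskip

{\bf Results.} Theorem \ref{thm:main} gives existence and uniqueness of a global classical
solution with bounded $\pa_{xx}V$ and $\pa_{x\mu}V$, under assumptions implied by those of
\cite{BMM}. Read word for word, the statement in \cite{BMM} differs from ours in three respects.
In each of them the literal statement is false, as we show in Section \ref{sec:6} with data
that satisfy all the assumptions of \cite{BMM}.
\begin{enumerate}
\item The derivatives of $V$ are continuous for $W_2$, but $\pa_tV$ need not be continuous for
$W_1$. The key conclusion that $\pa_xV$ is $W_1$-Lipschitz does hold.
\item If $\beta\neq0$, the gradient $\pa_xV$ is unique as claimed, but uniqueness of $V$ itself
needs a growth condition, as for the heat equation. Polynomial growth is enough.
\item If $\beta\ne0$ and the data are only $\cC^2$, then $\Dcom V$ exists and is continuous,
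but the terms in \eqref{eq:four} need not exist separately. They do exist if the data have one
more derivative, which we prove in Proposition \ref{prop:smooth}.
\end{enumerate}

The proof rests on three observations. First, displacement monotonicity makes the first order
condition of the game a \emph{strongly} monotone equation for the controls, however large $T$
is. Second, the linearized equation is an invertible pointwise operator plus an integral
operator with bounded kernel. Its $L^2$ inverse is therefore also an $L^\infty$ inverse, and
this is the $W_1$ estimate. Third, the second derivatives that appear in \eqref{eq:master} come
from the Gaussian kernel, so we only ever differentiate the equilibrium once. The tools are
the contraction principle, Lipschitz differential equations and It\^o's formula.

Several ingredients have precedents. Monotone mean field forward-backward systems are treated
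as monotone problems in a Hilbert space by Meynard \cite{Mey}, for numerical purposes. In the
potential case this is the convexity of the cost, as in \cite{BGY}. The contraction argument
for strongly monotone maps is Zarantonello's \cite{Zar}, and Bessi \cite{Bes} used an implicit
function theorem for the first order master equation in short time. The small mass argument in
Lemma \ref{lem:mono} follows the idea of \cite{GMMZ,MM}. The splitting of the measure
derivative into the motion of one agent and the response of the crowd underlies the
representation formulas of \cite{MZ,GMMZ,BMM}. Viewing the common noise as a finite dimensional
translation is well known, see \cite{CS,BM}. Freezing the drift in a Duhamel formula is a
standard device of Schauder theory, see \cite{CHM} for degenerate equations.

\medskip

Section \ref{sec:2} fixes the setting. We construct the equilibrium in Section \ref{sec:3} and
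differentiate it in Section \ref{sec:4}. The main theorem is proved in Section \ref{sec:5}.
Section \ref{sec:6} concerns items (1)--(3) and is not used in that proof.

\section{Notation, setting and assumptions}\label{sec:2}

Let $(\Omega_0,\bP_0)$ be the Wiener space, with its $d$-dimensional Brownian motion $B$ and
natural filtration $(\mathcal F_s)$. Let $(\Omega_1,\bP_1)$ be an atomless standard probability
space. We write $\E_0$, $\E_1$ and $\E$ for the expectations on $\Omega_0$, $\Omega_1$ and
their product. We set $\bL:=L^2(\Omega_1;\R^d)$, and $\|\cdot\|$ is the norm of square
integrable functions on $\Omega_1$. Throughout, $\xi\in\bL$ has law $\cL_\xi=\mu$, and
$M_2(\mu):=\|\xi\|$. The constants $C,k$ depend only on the data and may change from line to line.

\subsection{Calculus on the Wasserstein space}\label{sec:calc}

We identify $f:\R^n\times\sP_2(\R^d)\to\R$ with its lift $(x,\xi)\mapsto f(x,\cL_\xi)$. We write
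$f\in\cC^1$ if the lift is continuously Fr\'echet differentiable and
\begin{equation}\label{eq:kernel}
D_\xi f(x,\xi)\eta=\E_1[\pa_\mu f(x,\mu,\xi)\,\eta],\qquad\eta\in\bL,
\end{equation}
with $\pa_\mu f(x,\mu,y)$ jointly continuous. We write $f\in\cC^1_b$ if in addition $\pa_xf$ and
$\pa_\mu f$ are bounded. Such an $f$ is Lipschitz in $x$ and $W_1$-Lipschitz in $\mu$.

We use two elementary facts. If $\pa_\mu f$ is jointly continuous and grows at most linearly in
$y$, locally uniformly in $(x,\mu)$, then $\pa_\mu f(x,\cL_\xi,\xi)\in\bL$ is continuous in
$(x,\xi)$. In that case it suffices to check \eqref{eq:kernel} for directional derivatives.
Also, if one of $\pa_x\pa_\mu f$ and $\pa_\mu\pa_xf$ exists and is bounded and continuous, then
so does the other, and they agree up to transposition. To see this, write an increment of $f$
in one variable as an integral and differentiate in the other. Both are denoted $\pa_{x\mu}f$.

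Superposition operators on $L^2$ are usually not Fr\'echet differentiable, so we also use the
following class, as in \cite{FT}. A map $\Psi$ between Hilbert spaces, defined on an open set,
is of class $\cG^1$ if it is continuous and G\^ateaux differentiable, and
$(\theta,h)\mapsto D\Psi(\theta)h$ is continuous. The identity
$\Psi(\theta+h)-\Psi(\theta)=\int_0^1D\Psi(\theta+\lambda h)h\dd\lambda$ shows that such maps can
be composed, with the usual chain rule.

\subsection{Displacement monotonicity and standing assumptions}

\begin{defin}
The functions $G$ and $H$ are \emph{displacement monotone} if for all $\xi_1,\xi_2,p_1,p_2\in\bL$
\[
\E_1[\Delta\pa_xG\cdot\Delta\xi]\ge0,\qquad
\E_1[-\Delta\pa_xH\cdot\Delta\xi+\Delta\pa_pH\cdot\Delta p]\ge0 .
\]
Here $\Delta$ is the difference between the values at $(\xi_1,\cL_{\xi_1},p_1)$ and at
$(\xi_2,\cL_{\xi_2},p_2)$.
\end{defin}

\begin{assum}\label{assum}
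The functions $G,H$ are displacement monotone and of class $\cC^1$. Moreover
$\pa_xG,\pa_xH,\pa_pH\in\cC^1_b$, we have $\pa_{pp}H\ge c_0I$ for some $c_0>0$, and
\begin{equation}\label{eq:growth}
|\pa_\mu G(x,\mu,y)|+|\pa_\mu H(x,\mu,y,p)|\le C\big(1+|x|+|p|+M_2(\mu)\big)^k(1+|y|).
\end{equation}
\end{assum}

This assumption is in force from now on.

\begin{rmk}
In \cite{BMM} the data have the same monotonicity, convexity and derivative bounds. They are
also $\cC^2$ with second derivatives uniformly continuous in the space and measure variables,
and they obey lower bounds that we do not need. Let us check that \eqref{eq:growth} follows.
Since the mixed derivatives are bounded, it suffices to consider $g=G(0,\cdot)$ and
$g=H(0,\cdot,0)$. Uniform continuity, used along segments, gives
\[
|\pa_{\mu\mu}g(\mu,0,\bar y)|\le C(1+M_2(\mu)+|\bar y|),\qquad
|\pa_{y\mu}g(\mu,y)-\pa_{y\mu}g(\delta_0,y)|\le C(1+M_2(\mu)).
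\]
By integration, $|\pa_\mu g(\mu,y)-\pa_\mu g(\delta_0,y)|\le C(1+M_2(\mu))^2(1+|y|)$. Hence
$\pa_\mu g(\delta_0,\cdot)\in L^2(\mu)$ for every $\mu\in\sP_2(\R^d)$, and this forces linear
growth. Indeed, if $|\pa_\mu g(\delta_0,y_n)|\ge2^n(1+|y_n|)$ for $n\geq1$, we reach a
contradiction by placing mass $2^{-n}(1+|y_n|)^{-2}$ at $y_n$ and the remaining mass at $0$.
\end{rmk}

The Lagrangian is $L(x,\mu,a):=\sup_p\{-a\cdot p-H(x,\mu,p)\}$. The maximizer $p=p(x,\mu,a)$
solves $a=-\pa_pH(x,\mu,p)$, so it belongs to $\cC^1_b$, and
\[
\pa_aL=-p,\qquad\pa_xL=-\pa_xH,\qquad\pa_\mu L=-\pa_\mu H,\qquad\pa_{aa}L=(\pa_{pp}H)^{-1}.
\]
Thus $\pa_xL,\pa_aL\in\cC^1_b$, the function $L$ is uniformly convex in $a$, and $\pa_\mu L$
satisfies \eqref{eq:growth} with $a$ in place of $p$. The monotonicity of $H$ becomes
\begin{equation}\label{eq:Lmono}
\E_1[\Delta\pa_xL\cdot\Delta\xi+\Delta\pa_aL\cdot\Delta a]\ge0,\qquad \xi_1,\xi_2,a_1,a_2\in\bL.
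\end{equation}

\section{The equilibrium as the zero of a strongly monotone map}\label{sec:3}

\subsection{The first order condition}

We rescale $[t,T]$ to $[0,1]$, so that $\tau:=T-t\in(0,T)$ becomes an ordinary parameter. Let
$E$ be the space of progressively measurable processes in $L^2([0,1]\times\Omega_0;\R^d)$, and
let $\Pi$ be the orthogonal projection onto $E$. Thus $(\Pi f)_s=\E_0[f_s|\mathcal F_s]$ for
a.e.\ $s$. Put $\cE:=L^2(\Omega_1;E)$.

An \emph{agent} is a pair $w=(x,a)\in\bW:=\R^d\times E$, consisting of a starting point and a
control. A \emph{population} is a random agent $\bw=(\xi,\alpha)\in\bL\times\cE$. We set
\[
X_s=X_s[w]:=x+\tau\int_0^sa_r\dd r+\beta\sqrt\tau B_s,\qquad
\rho_s:=\text{the law of }X_s[\bw]\text{ under }\bP_1 .
\]
The cost of the agent $w$ facing the population $\bw$ is
\[
J(\tau,w,\bw):=\E_0\Big[G(X_1,\rho_1)+\tau\int_0^1L(X_s,\rho_s,a_s)\dd s\Big].
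\]
With $Y_s:=\pa_xG(X_1,\rho_1)+\tau\int_s^1\pa_xL(X_r,\rho_r,a_r)\dd r$, we define
\[
F(\tau,w,\bw):=\Pi\big(\pa_aL(X,\rho,a)+Y\big)\in E,\qquad Q(\tau,w,\bw):=\E_0Y_0\in\R^d .
\]
We use $J$ only when $\sup_sM_2(\rho_s)$ has moments of all orders. It is then finite, and
$\pa_xJ=Q$, $\pa_aJ=\tau F$ by Fubini's theorem. The equilibrium condition for the population is
$A=0$, where
\[
A(\tau,\xi,\alpha)\in\cE,\qquad A(\tau,\xi,\alpha)(\omega_1):=F(\tau,\bw(\omega_1),\bw).
\]

\begin{lem}\label{lem:reg}
The maps $F$, $Q$ and $A$ are of class $\cG^1$. For $\Phi\in\{F,Q\}$ we have
\[
D\Phi(\delta\tau,\delta w,\delta\bw)=\Phi_\tau\,\delta\tau+\Phi_w\,\delta w+\E_1[\Phi_m(\bw)\,\delta\bw],
\qquad|\Phi_\tau|\le C\tau^{-1/2}(1+|w|+\|\bw\|).
\]
Here $\Phi_w=(\Phi_x,\Phi_a)$ and $\Phi_m(w')$ are linear operators on $\bW$ of norm at most $C$,
strongly continuous in $(\tau,w,\bw,w')$. These operators and $\Phi$ itself depend on the
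population only through its law.
\end{lem}

\begin{proof}
Up to factors $\tau$ and bounded linear operations, $\Phi$ is made of terms $f(X_s,\rho_s,a_s)$
with $f\in\cC^1_b$. Such a term contributes to $\Phi_m(w')$ the operator
\[
(\delta x',\delta a')\longmapsto
\pa_\mu f\big(X_s[w],\rho_s,X_s[w'],a_s\big)\Big(\delta x'+\tau\int_0^s\delta a'_r\dd r\Big),
\]
and its contributions to $\Phi_w$ and $\Phi_\tau$ are similar. The coefficients are bounded, and
they are continuous in $(\tau,w,\bw,w')$ for convergence in measure. All the claims follow by
dominated convergence.
\end{proof}

\subsection{Strong monotonicity}

\begin{lem}\label{lem:mono}
There is $\kappa>0$ such that, for all values of the arguments,
\begin{align}
\langle A(\tau,\xi,\alpha)-A(\tau,\xi,\alpha'),\alpha-\alpha'\rangle&\ge\kappa\|\alpha-\alpha'\|^2,\label{eq:monoA}\\
\langle F(\tau,(x,a),\bw)-F(\tau,(x,a'),\bw),a-a'\rangle&\ge\kappa|a-a'|^2.\label{eq:monoF}
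\end{align}
\end{lem}

\begin{proof}
Let $\Delta$ denote differences between the two populations, so that
$\Delta X_s=\tau\int_0^s\Delta\alpha_r\dd r$. By Fubini's theorem the left side of
\eqref{eq:monoA} equals
\[
\frac1\tau\E[\Delta\pa_xG\cdot\Delta X_1]+\int_0^1q(s)\dd s,\qquad
q(s):=\E[\Delta\pa_xL\cdot\Delta X_s+\Delta\pa_aL\cdot\Delta\alpha_s].
\]
The first term and $q$ are nonnegative, by displacement monotonicity for fixed $(s,\omega_0)$.
The uniform convexity of $L$, the Lipschitz bounds and Young's inequality also give, for some $c>0$,
\[
q(s)\ge c\,\E|\Delta\alpha_s|^2-C\,\E|\Delta X_s|^2
\ge c\,\E|\Delta\alpha_s|^2-CT^2\int_0^s\E|\Delta\alpha_r|^2\dd r .
\]
Since $q\ge0$, we may insert a weight. With $\lambda:=2CT^2/c$,
\[
\int_0^1q(s)\dd s\ge\int_0^1e^{-\lambda s}q(s)\dd s
\ge\Big(c-\frac{CT^2}\lambda\Big)\int_0^1e^{-\lambda s}\,\E|\Delta\alpha_s|^2\dd s
\ge\frac c2e^{-\lambda}\|\Delta\alpha\|^2 .
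\]
This is \eqref{eq:monoA}. For \eqref{eq:monoF}, take an event of $\bP_1$-probability $\eps$ and
redefine $\bw$ on it, once as $(x,a)$ and once as $(x,a')$. Apply \eqref{eq:monoA} to these two
populations and divide by $\eps$. Both populations tend to $\bw$ as $\eps\to0$, and $F$ is continuous.
\end{proof}

\subsection{Solving the equation}

\begin{lem}\label{lem:IFT}
Let $\Psi(\theta,\alpha)$ be a $\cG^1$ map with values in the Hilbert space in which $\alpha$
varies. Suppose that each $\Psi(\theta,\cdot)$ is $C$-Lipschitz and $\kappa$-strongly monotone.
Then $\Psi(\theta,\cdot)$ has a unique zero $\alpha(\theta)$. This zero is of class $\cG^1$, and
$D\alpha=-\Psi_\alpha^{-1}\Psi_\theta$, where $\Psi_\alpha^{-1}$ is strongly continuous and has
norm at most $1/\kappa$.
\end{lem}

\begin{proof}
The map ${\rm id}-\kappa C^{-2}\Psi(\theta,\cdot)$ is a contraction, which gives the zero. By
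strong monotonicity,
\begin{equation}\label{eq:residual}
|\alpha(\theta)-\zeta|\le\kappa^{-1}|\Psi(\theta,\zeta)|\qquad\text{for every }\zeta .
\end{equation}
Taking $\zeta=\alpha(\theta_0)$ shows continuity at $\theta_0$. The linear map $\Psi_\alpha$ is
also $C$-Lipschitz and $\kappa$-strongly monotone, so it has an inverse of norm at most
$1/\kappa$. The identity $P^{-1}-P_0^{-1}=P^{-1}(P_0-P)P_0^{-1}$ shows that this inverse is
strongly continuous. Finally, take $\theta=\theta_0+\eps h$ and
$\zeta=\alpha(\theta_0)-\eps\Psi_\alpha^{-1}\Psi_\theta h$, with the derivatives evaluated at
$(\theta_0,\alpha(\theta_0))$. Then $\Psi(\theta,\zeta)=o(\eps)$, and \eqref{eq:residual} gives
the derivative.
\end{proof}

\begin{prop}\label{prop:eq}
For each $(\tau,\mu)$ there is a unique map $x\mapsto\hat w(x)=(x,\hat a(\tau,x,\mu))$ such that
$\hat w(\xi)$ is a population and
\begin{equation}\label{eq:eq}
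F\big(\tau,\hat w(x),\hat w(\xi)\big)=0\qquad\text{for all }x\in\R^d .
\end{equation}
The control $\hat a(\tau,\xi,\mu)$ of this population is the unique zero of $A(\tau,\xi,\cdot)$.
Both $\hat w(x)$ and $\hat w(\xi)$ are $\cG^1$ functions of $(\tau,x,\xi)$, and
\[
|\pa_x\hat a|+|D_\xi\hat a|\le C,\qquad|\hat a|+\sqrt\tau\,|\pa_\tau\hat a|\le C(1+|x|+M_2(\mu)).
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:IFT} applied to $A$ gives a zero $\alpha(\tau,\xi)$. Applied again to
$a\mapsto F(\tau,(x,a),(\xi,\alpha(\tau,\xi)))$, it gives a zero $\hat a(x)$. Uniqueness of the
second zero yields $\alpha(\tau,\xi)=\hat a(\xi)$ a.s., and hence \eqref{eq:eq}. Conversely, any
solution of \eqref{eq:eq} gives a zero of $A$, so it coincides with this one. Since
\eqref{eq:eq} involves $\xi$ only through its law, so does $\hat a$. The bounds follow from
\eqref{eq:residual} with $\zeta=0$, the formula for the derivative, and Lemma \ref{lem:reg}.
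\end{proof}

\section{Differentiability of the master field}\label{sec:4}

\subsection{The measure derivative and the $W_1$ estimate}

We write $\Phi_w(x)$ and $\Phi_m(x,y)$ for the operators of Lemma \ref{lem:reg} at the agent
$w=\hat w(x)$, the population $\hat w(\xi)$ and the point $w'=\hat w(y)$. We identify $E$ with
$\{0\}\times E\subset\bW$. For a bounded continuous function $u:\R^d\to E$, put
\[
(\Lambda u)(x):=F_a(x)u(x)+\int F_m(x,x')u(x')\dd\mu(x').
\]

\begin{lem}\label{lem:Lambda}
The operator $\Lambda$ is invertible on $C_b(\R^d;E)$, and its inverse has norm at most $C$. If
$(\tau_n,\mu_n)\to(\tau,\mu)$ and $g_n\to g$ boundedly and locally uniformly, then
$\Lambda_n^{-1}g_n\to\Lambda^{-1}g$ in the same sense.
\end{lem}

\begin{proof}
At the equilibrium, $A_\alpha R=F_a(\xi)R+\E_1[F_m(x,\xi)R]\big|_{x=\xi}$ for $R\in\cE$. So
$\Lambda u=g$ implies $A_\alpha[u(\xi)]=g(\xi)$, and therefore
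\[
u(x)=F_a(x)^{-1}\big(g(x)-\E_1[F_m(x,\xi)R]\big),\qquad R:=A_\alpha^{-1}[g(\xi)].
\]
Conversely, this formula defines a function with $u(\xi)=R$, so it solves $\Lambda u=g$. The
bound and the continuity can be read from the formula, by Lemmas \ref{lem:reg} and
\ref{lem:IFT}, once we choose $\xi_n\to\xi$ in $\bL$ with laws $\mu_n$.
\end{proof}

\begin{prop}\label{prop:U}
We have $D_\xi\hat a(x)\eta=\E_1[\pa_\mu\hat a(x,\xi)\eta]$, where
\begin{equation}\label{eq:amu}
\pa_\mu\hat a(\cdot,y):=-\Lambda^{-1}\big[F_m(\cdot,y)\,\pa_x\hat w(y)\big]
\end{equation}
is bounded and continuous in $(\tau,x,\mu,y)$. The function $U:=Q(\tau,\hat w(x),\hat w(\xi))$ is
of class $\cC^1$ in $(\tau,x,\mu)$, and
\[
|\pa_xU|+|\pa_\mu U|\le C,\qquad|U|+\sqrt\tau\,|\pa_\tau U|\le C(1+|x|+M_2(\mu)).
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:Lambda} shows that \eqref{eq:amu} is bounded and continuous. Fix $\eta\in\bL$ and
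let $u(x):=D_\xi\hat a(x)\eta$, which is bounded and continuous in $x$. By the chain rule for
fixed $\omega_1$, the derivative of the population $\hat w(\xi)$ in the direction $\eta$ is
$\pa_x\hat w(\xi)\eta+u(\xi)$. Differentiating \eqref{eq:eq} therefore gives
\[
\Lambda u=-\E_1[F_m(\cdot,\xi)\,\pa_x\hat w(\xi)\,\eta].
\]
By Fubini's theorem $x\mapsto\E_1[\pa_\mu\hat a(x,\xi)\eta]$ solves the same equation, so it
equals $u$. The chain rule now yields \eqref{eq:kernel} for $U$, with
\[
\pa_\mu U(x,y)=Q_a(x)\pa_\mu\hat a(x,y)+Q_m(x,y)\pa_x\hat w(y)+\int Q_m(x,x')\pa_\mu\hat a(x',y)\dd\mu(x').
\]
This is bounded and jointly continuous. The claims on $U$, $\pa_xU$ and $\pa_\tau U$ follow from
Lemma \ref{lem:reg} and Proposition \ref{prop:eq}.
\end{proof}

\subsection{The feedback form}

From now on we regard $U$ as a function of $(t,x,\mu)$, with $t=T-\tau$, and we set
$\gamma(t,x,\mu):=-\pa_pH(x,\mu,U(t,x,\mu))$.

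\begin{lem}\label{lem:feedback}
For the agent $\hat w(x)$ and the population $\hat w(\xi)$ we have
$\hat a_s=\gamma(t+\tau s,X_s,\rho_s)$ for a.e.\ $(s,\omega_0)$.
\end{lem}

\begin{proof}
Fix $s\in(0,1)$ and freeze the path of $B$ up to time $s$. The process
$B'_r:=(1-s)^{-1/2}(B_{s+(1-s)r}-B_s)$ is a Brownian motion independent of that path. Under the
change of time $r\mapsto s+(1-s)r$, the restrictions of $X$, $Y$ and $F$ to $[s,1]$ become the
same objects for the horizon $\tau(1-s)$, the noise $B'$, and the starting points $X_s$ and
$X_s[\hat w(\xi)]$. So for almost every frozen path, the shifted controls are zeros of the
corresponding maps $A$ and $F$. By uniqueness they form the equilibrium of the shifted game.
Hence $\E_0[Y_s|\mathcal F_s]=U(t+\tau s,X_s,\rho_s)$. Equation \eqref{eq:eq} now reads
$\pa_aL(X_s,\rho_s,\hat a_s)=-U(t+\tau s,X_s,\rho_s)$, which is the claim.
\end{proof}

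We return to the original time $r=t+\tau s$, and again write $B$ for the Brownian motion
$\sqrt\tau B_{\cdot/\tau}$. For $S=(x,\xi)\in\bK:=\R^d\times\bL$ and $z\in\R^d$, put
\[
b(t,S):=\big(\gamma(t,x,\mu),\gamma(t,\xi,\mu)\big)\in\bK,\qquad
\ell(t,S):=L(x,\mu,\gamma(t,x,\mu)),\qquad\iota z:=(z,z)\in\bK .
\]
By Proposition \ref{prop:U}, $b$ is Lipschitz in $S$ uniformly in $t$, and
$|b|+\sqrt{T-t}\,|\pa_tb|\le C(1+|S|)$. By Lemma \ref{lem:feedback}, the positions
$S_r\in\bK$ of the agent and of the population solve
\begin{equation}\label{eq:SDE}
S_r=S+\int_t^rb(q,S_q)\dd q+\beta\iota B_{r-t},\qquad r\in[t,T].
\end{equation}
For each path of $B$ this is an ordinary differential equation with a Lipschitz field. Its
solution is therefore unique and Markov, and Gr\"onwall's lemma gives
\begin{equation}\label{eq:moments}
\sup_r\big(|S_r|+|b(r,S_r)|\big)\le C\Big(1+|S|+\sup_{r\le T}|B_r|\Big).
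\end{equation}

\subsection{The value function}

We define
\begin{equation}\label{eq:V}
V(t,S):=J\big(\tau,\hat w(x),\hat w(\xi)\big)=\E_0\Big[G(S_T)+\int_t^T\ell(r,S_r)\dd r\Big],
\qquad V(T,\cdot):=G .
\end{equation}
We write $DV$ for the gradient in $S$. \emph{Polynomial growth} means a bound $C(1+|S|)^k$ that
is uniform in $t$.

\begin{prop}\label{prop:V}
The function $V$ is continuous up to $t=T$. For $t<T$ it is of class $\cC^1$, with $\pa_xV=U$.
The functions $V$, $DV$ and $\sqrt{T-t}\,\pa_tV$ have polynomial growth.
\end{prop}

\begin{proof}
The lifts of $G$ and $L$ have continuous gradients of polynomial growth, by \eqref{eq:growth}.
The growth of $V$ and its continuity at $T$ then follow from \eqref{eq:moments} and \eqref{eq:V}.

Let $\theta=(\tau,x,\xi)$ and $Z(\theta):=(X[\hat w(x)],X[\hat w(\xi)],\hat a(x))$. This is a
$\cG^1$ map into $L^2([0,1]\times\Omega_0;\bK\times\R^d)$. By \eqref{eq:moments}, its norm in
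each $L^q$, $q<\infty$, is at most $C_q(1+|S|)$. Vitali's theorem gives
\[
\int_0^1DL\big((1-\lambda)Z(\theta)+\lambda Z(\theta')\big)\dd\lambda\longrightarrow DL(Z(\theta))
\quad\text{in }L^2,\quad\text{as }\theta'\to\theta,
\]
and the same holds for $G$ at $s=1$. So the chain rule applies to
$J(\tau,\hat w(x),\hat w(\xi))$. It shows that $V$ is of class $\cG^1$, with derivatives of the
stated growth. Since $\pa_aJ=\tau F=0$, the variation of the agent's own control drops out. We
obtain $\pa_xV=Q=U$, and \eqref{eq:kernel} holds with
\begin{equation}\label{eq:Vmu}
\pa_\mu V(x,y)=J_m(x,y)\,\pa_x\hat w(y)+\int J_m(x,x')\,\pa_\mu\hat a(x',y)\dd\mu(x').
\end{equation}
Here, with $X^x:=X[\hat w(x)]$ and $\delta X_s:=\delta y+\tau\int_0^s\delta a_r\dd r$,
\[
J_m(x,y)(\delta y,\delta a):=\E_0\Big[\pa_\mu G(X^x_1,\rho_1,X^y_1)\cdot\delta X_1
+\tau\int_0^1\pa_\mu L(X^x_s,\rho_s,X^y_s,\hat a_s(x))\cdot\delta X_s\dd s\Big].
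\]
By \eqref{eq:growth}, \eqref{eq:moments} and Vitali's theorem, $J_m$ is jointly continuous and
has norm at most $C(1+|S|)^k(1+|y|)$. The same is then true of $\pa_\mu V$. Hence $V\in\cC^1$,
by Section \ref{sec:calc}.
\end{proof}

\section{Global well-posedness of the master equation}\label{sec:5}

We have $\ell+U\cdot\gamma=-H(x,\mu,U)$ and $\pa_xV=U$. So for our function $V$, equation
\eqref{eq:master} is the same as
\begin{equation}\label{eq:lifted}
\pa_tV+DV\cdot b+\ell+\tfrac{\beta^2}2\Dcom V=0,\qquad\Dcom V(t,S)=\Delta_z\big|_{z=0}V(t,S+\iota z).
\end{equation}

\begin{lem}\label{lem:Duhamel}
Let $c\in\bK$ and $f_c:=\ell+DV\cdot(b-c)$. For $0<t<t+h<T$ we have
\begin{gather}
\lim_{\eps\downarrow0}\eps^{-1}\big(\E_0V(t+\eps,S+\eps c+\beta\iota B_\eps)-V(t,S)\big)=-f_c(t,S),\label{eq:gen}\\
V(t,S)=\E_0V(t+h,S+hc+\beta\iota B_h)+\int_0^h\E_0f_c(t+s,S+sc+\beta\iota B_s)\dd s.\label{eq:Duhamel}
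\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:V} and the Markov property,
$V(t,S)=\E_0[V(t+\eps,S_{t+\eps})+\int_t^{t+\eps}\ell(r,S_r)\dd r]$. The points $S_{t+\eps}$ and
$S+\eps c+\beta\iota B_\eps$ differ by $\int_t^{t+\eps}(b(r,S_r)-c)\dd r$. The mean value
theorem, Proposition \ref{prop:V} and \eqref{eq:moments} give \eqref{eq:gen}. They also bound the
quotient in \eqref{eq:gen} by a polynomial in $|S|$. Since $B$ has independent increments, the
continuous function $s\mapsto\E_0V(t+s,S+sc+\beta\iota B_s)$ then has the continuous right
derivative $-\E_0f_c(t+s,S+sc+\beta\iota B_s)$. Integrating it gives \eqref{eq:Duhamel}.
\end{proof}

\begin{prop}\label{prop:Hess}
If $\beta\ne0$, then $z\mapsto V(t,S+\iota z)$ is twice differentiable, and its Hessian at $0$ is
continuous in $(t,S)$.
\end{prop}

\begin{proof}
Fix $h<T-t$ and choose $c:=b(t,S)$. Put $g_s(z):=f_c(t+s,S+sc+\iota z)-\ell(t,S)$. In $f_c$, the
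gradient $DV$, which is merely continuous, is multiplied by $b-c$, which vanishes at $(t,S)$.
Moreover $b$ and $\ell$ are locally Lipschitz in $(t,S)$, with constants growing polynomially
in $S$. Therefore
\[
|g_s(z)|\le C(s+|z|)(1+|z|)^k,\qquad0\le s\le h .
\]
In this proof the constants are locally uniform in $(t,S)$. Formula \eqref{eq:Duhamel} at the
point $S+\iota z$ reads
\[
V(t,S+\iota z)=\psi(z)+h\,\ell(t,S)+\int_0^h\psi_s(z)\dd s,
\]
where $\psi(z):=\E_0V(t+h,S+hc+\iota(z+\beta B_h))$ and $\psi_s(z):=\E_0\,g_s(z+\beta B_s)$.
These are Gaussian convolutions, so they are smooth. Differentiating the Gaussian kernel gives
\[
|D^j\psi_s(z)|\le Cs^{-j/2}(\sqrt s+|z|),\qquad j=1,2,\quad|z|\le1 .
\]
The case $j=1$ lets us differentiate once under the integral. Using $j=2$ when $|z|\le\sqrt s$
and $j=1$ otherwise, we also get
\[
|D\psi_s(z)-D\psi_s(0)|\le Cs^{-1/2}|z| .
\]
Since $s^{-1/2}$ is integrable, dominated convergence shows that the gradient of
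$z\mapsto V(t,S+\iota z)$ is differentiable at $0$. Its derivative there is
$D^2\psi(0)+\int_0^hD^2\psi_s(0)\dd s$, which is continuous in $(t,S)$, again by dominated
convergence. As $S$ is arbitrary, the Hessian exists at every $z$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $T>0$ and $\beta\in\R$, and let $G,H$ satisfy Assumption \ref{assum}. Then the function $V$
in \eqref{eq:V} is a classical solution of \eqref{eq:master}. It has polynomial growth, and
$\pa_{xx}V$, $\pa_{x\mu}V$ are bounded.

If $\bar V$ is any classical solution with bounded $\pa_{xx}\bar V$ and $\pa_{x\mu}\bar V$, then
$\pa_x\bar V=\pa_xV$. If moreover $\beta=0$, or if $\bar V$ has polynomial growth, then $\bar V=V$.
\end{thm}

\begin{proof}
\emph{Existence.} The regularity and the bounds are given by Propositions \ref{prop:U},
\ref{prop:V} and \ref{prop:Hess}. Take $c=0$ in \eqref{eq:gen} and split the quotient as
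\[
\eps^{-1}\E_0\big[V(t+\eps,S+\beta\iota B_\eps)-V(t,S+\beta\iota B_\eps)\big]
+\eps^{-1}\E_0\big[V(t,S+\beta\iota B_\eps)-V(t,S)\big].
\]
By Taylor's formula and polynomial growth, the two terms tend to $\pa_tV$ and to
$\frac{\beta^2}2\Dcom V$. This proves \eqref{eq:lifted}.

\emph{Uniqueness.} The field $\bar U:=\pa_x\bar V$ is Lipschitz in $(x,\mu)$, uniformly in $t$.
Also $\bar U(t,0,\delta_0)$ stays bounded as $t\to T$, because $\bar V$ is continuous up to $T$
and $\pa_{xx}\bar V$ is bounded. So \eqref{eq:SDE} with $\bar U$ in place of $U$ has a unique
solution, and it satisfies \eqref{eq:moments}. Fix $(t,\xi)$. This solution provides a feedback
control $\bar a(x)$ for each $x$, a population $\bar\bw=(\xi,\bar a(\xi))$, and its flow of
measures $\bar\rho$.

Consider agents $w=(x,a)$ for which $a-\bar a(x)$ is bounded, and let $X$ be the trajectory of
$w$. The joint position of $w$ and $\bar\bw$ has the form $P_r+\beta\iota B_{r-t}$, with $P$
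adapted and absolutely continuous. The function $\bar V(r,P+\iota z)$ is $\cC^1$ in $(r,P)$, and
if $\beta\ne0$ it has a jointly continuous Hessian in $z$. So It\^o's formula applies, with its
usual proof. Together with \eqref{eq:master}, it shows that
\[
M^w_r:=\bar V(r,X_r,\bar\rho_r)+\int_t^r\big(L(X_q,\bar\rho_q,a_q)-e_q\big)\dd q
\]
is a local martingale on $[t,T)$. Here
\[
e_q:=L(X_q,\bar\rho_q,a_q)+a_q\cdot\bar U_q+H(X_q,\bar\rho_q,\bar U_q)\ge0,\qquad
\bar U_q:=\bar U(q,X_q,\bar\rho_q),
\]
and $e=0$ when $a=\bar a(x)$.

The differences $\bar V(r,x,\mu)-\bar V(r,x',\mu)$ grow at most quadratically. Hence for two such
agents $\sup_r|M^w_r-M^{w'}_r|$ is integrable, and $M^w-M^{w'}$ is a martingale. Letting $r\to T$,
we find that the number
\[
n:=J(\tau,w,\bar\bw)-\E_0\int_t^Te_q\dd q-\bar V(t,x,\mu)
\]
does not depend on $w$. Thus $\bar a(x)$ minimizes $J(\tau,(x,\cdot),\bar\bw)$ among its bounded
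perturbations. Bounded processes are dense in $E$, so $F(\tau,(x,\bar a(x)),\bar\bw)=0$ for every
$x$. Proposition \ref{prop:eq} gives $\bar a=\hat a$. It follows that
$V(t,x,\mu)-\bar V(t,x,\mu)=n$ for every $x$, so $\pa_x\bar V=\pa_xV$. If $\beta=0$, or if
$\bar V$ has polynomial growth, then $M^w$ is itself a martingale, and $n=0$.
\end{proof}

\section{On the notion of classical solution}\label{sec:6}

The next three examples justify items (1)--(3) of the introduction. In all of them $d=1$ and
$H=p^2/2$, and the data satisfy the assumptions of \cite{BMM}.

\begin{exa}
Let $\beta=0$ and $G=x^2/2+M_2(\mu)^2$. An agent starting at $x$ ends at $x/(1+\tau)$, so
\[
V=\frac{x^2}{2(1+\tau)}+\frac{M_2(\mu)^2}{(1+\tau)^2}.
\]
Since $M_2$ is not $W_1$-continuous, neither is $\pa_tV$.
\end{exa}

\begin{exa}
Let $\beta\ne0$ and $G=0$, so that $V=0$. Tychonoff \cite{Tyc} constructed a smooth function
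$n\not\equiv0$ on $[0,T]\times\R$ with $\pa_tn+\frac{\beta^2}2\pa_{zz}n=0$ and $n(T,\cdot)=0$. Then
$\bar V(t,x,\mu):=n(t,\int y\dd\mu(y))$ is a second classical solution, and
$\pa_{xx}\bar V=\pa_{x\mu}\bar V=0$.
\end{exa}

\begin{exa}
Let $G(x,\mu)=\int g(x-y)\dd\mu(y)$, where $g(0)=g'(0)=0$ and $g''(x)=\min\{|x|,1\}$. The second
derivatives of $G$ are bounded and Lipschitz, and $G\ge0$. Since $g'$ is odd and increasing,
symmetrization shows that $G$ is displacement monotone.

The noise cancels in $F$, so the equilibrium controls are constant, whatever $\beta$ is. For
$\mu=\delta_0$ the population uses the zero control. The agent starting at $x$ ends at
$\varphi(x)$ plus the noise, where $\varphi+\tau g'(\varphi)={\rm id}$. As $g''(0)=0$, formula
\eqref{eq:amu} gives $\tau\,\pa_\mu\hat a(0,y)=\tau g''(\varphi(y))\varphi'(y)=1-\varphi'(y)$. By
\eqref{eq:Vmu},
\[
\pa_\mu V(t,x,\delta_0,y)=-g'(\varphi(x))+\frac{g'(\varphi(x))-g'(\varphi(x)-\varphi(y))}{1+\tau g''(\varphi(y))} .
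\]
The denominator has a corner where $\varphi(y)=1$. At that point the numerator equals $1/2$ if
$\varphi(x)=0$, and it equals $1$ if $\varphi(x)=2$. So $\pa_\mu V$ is not differentiable in $y$,
and adding a function of $(t,\mu)$ to $V$ cannot remove the corner for both values of $x$. By
Theorem \ref{thm:main}, no classical solution $\bar V$ with bounded $\pa_{xx}\bar V$ and
$\pa_{x\mu}\bar V$ has a jointly continuous $\pa_{y\mu}\bar V$.
\end{exa}

With one more derivative on the data, the operator $\Lambda$ gives the missing terms as well.

\begin{prop}\label{prop:smooth}
Suppose in addition that $\pa_\mu G$, $\pa_\mu H$ and all first derivatives of
$\pa_xG,\pa_xH,\pa_pH$ belong to $\cC^1_b$. Then $\pa_{y\mu}V$ and $\pa_{\mu\mu}V$ exist and are
jointly continuous, and \eqref{eq:four} holds.
\end{prop}

\begin{proof}
The Lagrangian inherits the additional hypothesis. Since $\gamma$ is Lipschitz in $x$ and
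$W_1$-Lipschitz in $\mu$, Gr\"onwall's lemma applied to \eqref{eq:SDE} gives
\[
|\hat a_s(\tau,x,\mu)-\hat a_s(\tau,x',\mu')|\le C\big(|x-x'|+\E_1|\xi-\xi'|\big)
\quad\text{for a.e. }(s,\omega_0).
\]
Hence $\pa_x\hat a$ and $\pa_\mu\hat a$ are uniformly bounded in $L^\infty([0,1]\times\Omega_0)$.
For the latter, take $\mu$ of full support and directions $\eta$ supported where $\xi$ is close
to $y$, and then use continuity in $\mu$.

Consider processes that depend on $(\tau,\mu)$ and on finitely many points of $\R^d$. Call such a
process \emph{regular} if, as a map into $L^2([0,1]\times\Omega_0)$, it is continuous and has
bounded, jointly continuous derivatives in the points and in $\mu$. The derivative in $\mu$ is
meant as in Proposition \ref{prop:U}. Thus $\hat a$ is regular. By the chain rule, so are the
coefficients of $F_w(x)$, $F_m(x,y)$ and $J_m(x,y)$. Regularity is preserved by bounded linear
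operations and by products of factors that are bounded in $L^\infty$. It is also preserved by
integrating one of the points against $\mu$, which adds the derivative in that point to the
derivative in $\mu$.

Suppose that $K(\theta)u(\theta)=g(\theta)$, where $u$ is bounded in $L^\infty$ and $K$ is
$F_a(x)$ or $\Lambda$. Then
\[
u(\theta')-u(\theta)=K(\theta')^{-1}\big[g(\theta')-K(\theta')u(\theta)\big],
\]
and the bracket vanishes at $\theta'=\theta$. If the bracket is regular in $\theta'$, Lemma
\ref{lem:IFT} or Lemma \ref{lem:Lambda} lets us pass to the limit in the difference quotients.
This gives $Du=K^{-1}(Dg-(DK)u)$. Applying $K^{-1}$ to each derivative of the bracket yields
bounded, continuous derivatives of $u$. We use this three times.
\begin{enumerate}
\item Take the equation $F_a(x)\pa_x\hat a(x)=-F_x(x)$, with $\theta=(x,\xi)$. It follows that
$\pa_x\hat a$ is regular.
\item Take the equation $\Lambda\,\pa_\mu\hat a(\cdot,y)=-F_m(\cdot,y)\pa_x\hat w(y)$ at the point
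$x$, with $K=F_a(x)$, $\theta=x$, and the integral moved to the right side. This gives the
derivative of $\pa_\mu\hat a$ in $x$.
\item Take the same equation with $K=\Lambda$ and $\theta=(\xi,y)$. The previous step allows us
to differentiate the integral in $\Lambda$. It follows that $\pa_\mu\hat a$ is regular.
\end{enumerate}
Now \eqref{eq:Vmu} consists of $L^2$ scalar products of regular processes, so it can be
differentiated in $y$ and in $\mu$. The resulting derivatives are jointly continuous. They grow at
most linearly in the points, locally uniformly in $\mu$. We may therefore differentiate
$D_z|_{z=0}V(t,S+\iota z)=\pa_xV+\int\pa_\mu V\dd\mu$ once more along translations, which gives
\eqref{eq:four}.
\end{proof}

\begin{thebibliography}{GMMZ}

\bibitem[Ahu]{Ahu} S. Ahuja, \emph{Wellposedness of mean field games with common noise under a
weak monotonicity condition}, SIAM J. Control Optim. 54 (2016).

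\bibitem[ARY]{ARY} S. Ahuja, W. Ren, T.-W. Yang, \emph{Forward-backward stochastic differential
equations with monotone functionals and mean field games with common noise}, arXiv:1611.04680.

\bibitem[BMM]{BMM} M. Bansil, A. R. M\'esz\'aros, C. Mou, \emph{Global well-posedness of
displacement monotone degenerate mean field games master equations}, arXiv:2308.16167.

\bibitem[BGY]{BGY} A. Bensoussan, P. J. Graber, P. Yam, \emph{Control on Hilbert space and mean
field control: the common noise case}, arXiv:2502.07051.

\bibitem[BM]{BM} C. Bertucci, C. Meynard, \emph{A study of common noise in mean field games},
arXiv:2412.12741.

\bibitem[Bes]{Bes} U. Bessi, \emph{Existence of solutions of the master equation in the smooth
case}, arXiv:1612.06277.

\bibitem[CDLL]{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, \emph{The master
equation and the convergence problem in mean field games}, Princeton University Press, 2019.

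\bibitem[CS]{CS} P. Cardaliaguet, P. Souganidis, \emph{Weak solutions of the master equation for
mean field games with no idiosyncratic noise}, arXiv:2109.14911.

\bibitem[CD]{CD} R. Carmona, F. Delarue, \emph{Probabilistic theory of mean field games with
applications I, II}, Springer, 2018.

\bibitem[CHM]{CHM} P.-E. Chaudru de Raynal, I. Honor\'e, S. Menozzi, \emph{Sharp Schauder
estimates for some degenerate Kolmogorov equations}, arXiv:1810.12227.

\bibitem[FT]{FT} M. Fuhrman, G. Tessitore, \emph{Nonlinear Kolmogorov equations in infinite
dimensional spaces: the backward stochastic differential equations approach and applications to
optimal control}, Ann. Probab. 30 (2002).

\bibitem[GM]{GM} W. Gangbo, A. R. M\'esz\'aros, \emph{Global well-posedness of master equations
for deterministic displacement convex potential mean field games}, arXiv:2004.01660.

\bibitem[GMMZ]{GMMZ} W. Gangbo, A. R. M\'esz\'aros, C. Mou, J. Zhang, \emph{Mean field games
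master equations with nonseparable Hamiltonians and displacement monotonicity}, Ann. Probab. 50
(2022).

\bibitem[JM]{JM} J. Jackson, A. R. M\'esz\'aros, \emph{Unconditional well-posedness of the master
equation for monotone mean field games of controls}, arXiv:2601.22845.

\bibitem[LLMW]{LLMW} M. Li, X. Liu, C. Mou, Z. Wu, \emph{Master equations for mean field game of
controls: a unification of weak solution notions}, arXiv:2609.16524.

\bibitem[LLMS]{LLMS} S. Liu, X. Liu, C. Mou, D. Sun, \emph{The global well-posedness for master
equations of mean field games of controls}, arXiv:2601.11588.

\bibitem[MM]{MM} A. R. M\'esz\'aros, C. Mou, \emph{Mean field games systems under displacement
monotonicity}, SIAM J. Math. Anal. 56 (2024).

\bibitem[Mey]{Mey} C. Meynard, \emph{Extragradient methods for mean field games of controls and
mean field type FBSDEs}, arXiv:2602.14621.

\bibitem[MZ]{MZ} C. Mou, J. Zhang, \emph{Wellposedness of second order master equations for mean
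field games with nonsmooth data}, arXiv:1903.09907.

\bibitem[MZZ]{MZZ} C. Mou, J. Zhang, J. Zhou, \emph{Local well-posedness of general mean field
game master equations}, arXiv:2606.29132.

\bibitem[Tyc]{Tyc} A. Tychonoff, \emph{Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur},
Mat. Sb. 42 (1935).

\bibitem[Zar]{Zar} E. H. Zarantonello, \emph{Solving functional equations by contractive
averaging}, Technical Report 160, Mathematics Research Center, Madison, 1960.

\end{thebibliography}

\end{document}
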